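\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RND}{\mathrm{RND}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\g}{\liea{g}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Rank-critical representations of the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

A vector space of matrices is \emph{rank-critical} if no matrix can be added to it without raising its generic rank. Draisma found two families of Lie algebra representations with rank-critical image, and asked how the module of \emph{rank-neutral directions} of a representation can be read off from its highest weights. We answer this question for $\liea{sl}_n$, $\liea{so}_n$ and $\liea{sp}_n$ in a stable range: $n\geq 20$, and the highest weights have at most $(n-8)/6$ non-zero coordinates, of any size.

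In the same range we classify the rank-critical irreducible representations. All those with a zero weight are rank-critical, except for the higher Cartan powers of the adjoint representations of $\liea{sl}_n$ and $\liea{sp}_n$. We also obtain explicit rank-critical spaces for which Draisma's sufficient condition fails.

\section{Results}

The field $K$ is algebraically closed of characteristic zero. The \emph{rank} of a subspace $\mathcal A\subseteq\End(V)$ is the largest rank of its elements, and $\mathcal A$ is \emph{rank-critical} if every larger subspace has larger rank. Draisma \cite{Draisma} introduced the space
\[ \RND(\mathcal A):=\{Y\in\End(V)\mid Y\ker A\subseteq\im A \text{ for all }A\in\mathcal A\text{ of maximal rank}\} \]
of \emph{rank-neutral directions}. It contains $\mathcal A$, and equality implies that $\mathcal A$ is rank-critical.

Let $W=K^n$, let $G$ be $\mathrm{SL}(W)$, $\mathrm{SO}(W)$ or $\mathrm{Sp}(W)$, and let $\g$ be its Lie algebra, with highest root $\theta$. For a representation $\rho:\g\to\End(V)$, the rank of $\rho(\g)$ is $\dim V-\dim V_0$, where $V_0$ is the zero weight space. So only modules with a zero weight are of interest.

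For $\liea{so}_n$ and $\liea{sp}_n$ we write $[\lambda]$ for the irreducible module whose highest weight is the partition $\lambda$. For $\liea{sl}_n$, the highest weight of an irreducible module with a zero weight can be written as
\[ (\alpha_1,\ldots,\alpha_p,0,\ldots,0,-\beta_q,\ldots,-\beta_1),\qquad |\alpha|=|\beta|, \]
and we call this module $[\alpha;\beta]$. The \emph{length} of a module is the number of non-zero coordinates of its highest weight. We fix an integer $\ell$ with
\[ \ell\geq2\quad\text{and}\quad n\geq 6\ell+8, \]
and call an irreducible module \emph{short} if it has a zero weight and length at most $\ell$. There is no bound on the parts of the partitions.

\begin{thm}\label{thm:critical}
The image of $\g$ in a non-trivial short module is rank-critical, unless $\g$ is $\liea{sl}_n$ or $\liea{sp}_n$ and the highest weight is $k\theta$ with $k\geq2$.
\end{thm}

The exceptions are genuine, and they do not depend on our assumption on $n$.

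\begin{thm}\label{thm:cube}
Let $\g$ be $\liea{sl}_n$ or $\liea{sp}_n$ with any $n\geq2$, let $\rho$ have highest weight $k\theta$ with $k\geq2$, and let $X_\theta$ be a highest root vector. Then $\rho(\g)+K\rho(X_\theta)^3$ is larger than $\rho(\g)$ and has the same rank.
\end{thm}

The rank-neutral directions are as follows.

\begin{thm}\label{thm:RND}
For a non-trivial short module $V$ we have $\RND(\rho(\g))=\rho(\g)$, except possibly in the cases below, where $\RND(\rho(\g))$ is the indicated module and $m_d:=\lceil\min(d,2k-d)/2\rceil$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
\g & V & \RND(\rho(\g))\\ \hline
\liea{sp}_n & [2k] & \bigoplus_{d<2k,\ d\text{ odd}}\,[2d]\\
\liea{so}_n & [1^k] & \bigoplus_{d\leq k,\ d\text{ odd}}\,[1^{2d}]\\
\liea{sl}_n & [k;k] & \bigoplus_{0<d<2k}\,[d;d]^{\oplus m_d}\\
\liea{sl}_n & [1^k;1^k] & \bigoplus_{0<d<2k}\,[1^d;1^d]^{\oplus m_d}
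\end{array}
\]
\end{thm}

The second and fourth rows are rank-critical by Theorem \ref{thm:critical}, so Draisma's condition is far from necessary. For instance, for fixed odd $k\geq3$ and odd $n\to\infty$, the rank-neutral directions of the rank-critical space $\liea{so}_n\subseteq\End(\Lambda^kW)$ make up a fraction tending to $\binom{2k}{k}^{-1}$ of the dimension of $\End(\Lambda^kW)$.

Theorem \ref{thm:RND} follows from a statement about three modules. Call an invariant trilinear form on $V_1\times V_2\times V_3$ \emph{neutral} if it vanishes on the product of the three zero weight spaces. Let $N(V_1,V_2,V_3)$ be the space of neutral forms.

\begin{thm}\label{thm:neutral}
Let $V_1,V_2,V_3$ be irreducible modules with a zero weight, two of which are short. Then $N(V_1,V_2,V_3)=0$, except when, in some order, one of the following holds.
\begin{enumerate}
\item[(a)] $V_3\cong\g$, and $V_1\cong V_2^*$ is non-trivial.
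\item[(b)] $\g=\liea{sp}_n$ and $V_i=[k_i]$, where $\kappa\geq0$ and $\sum_ik_i/2$ is odd.
\item[(c)] $\g=\liea{so}_n$ and $V_i=[1^{k_i}]$, where $\kappa\geq0$ is even and $\sum_i\lfloor k_i/2\rfloor$ is odd.
\item[(d)] $\g=\liea{sl}_n$, either all $V_i=[k_i;k_i]$ or all $V_i=[1^{k_i};1^{k_i}]$, and $\kappa>0$.
\item[(e)] $\g=\liea{sl}_n$, and the modules are $[a;1^a]$, $[b;1^b]$, $[1^{a+b-1};a+b-1]$ with $a,b\geq2$, or the duals of these three.
\end{enumerate}
Here $\kappa:=k_1+k_2+k_3-2\max_ik_i$. The dimension of $N(V_1,V_2,V_3)$ is $\lceil\kappa/2\rceil$ in case \textup{(d)} and $1$ in the other cases.
\end{thm}

Section \ref{sec:intro} constructs the forms in this list. Sections \ref{sec:gram} and \ref{sec:class} show that there are no others and deduce Theorem \ref{thm:RND}. Theorems \ref{thm:critical} and \ref{thm:cube} are proved in Section \ref{sec:critical}.

\section{Introduction and Motivation}\label{sec:intro}

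Rank-critical spaces are the maximal objects in the study of matrix spaces of bounded rank; Eisenbud and Harris \cite{EH} call them unliftable. To answer a question of Fillmore, Laurie and Radjavi \cite{FLR}, Draisma \cite{Draisma} proved rank-criticality for $\liea{sl}_m$, $m\geq3$, acting on forms of degree divisible by $m$. He also proved it for all adjoint representations of semisimple Lie algebras. His first two open problems ask for the highest weights of $\RND(\rho(\g))$ in general, and for the gap between rank-criticality and the equality $\RND(\mathcal A)=\mathcal A$.

Li and Qiao \cite{LQ} extended this equality to a necessary and sufficient criterion by adding conditions of higher order. They remark that they know no explicit rank-critical space for which the equality fails. Landsberg and Manivel \cite{LM} tested highest weight vectors to decide rank-criticality of some equivariant spaces parametrised by $W$, such as $W\subseteq\operatorname{Hom}(\Lambda^kW,\Lambda^{k+1}W)$. We know of no earlier result that treats arbitrary Young diagrams.

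Our starting point is Draisma's observation \cite[Section 4]{Draisma} that $Y$ is rank-neutral for $\rho(\g)$ if and only if every $G$-conjugate of $Y$ maps $V_0$ into the sum of the other weight spaces. An equivariant map $\varphi:M\to\End(V)$ therefore lands in $\RND(\rho(\g))$ if and only if the form $\langle w,\varphi(m)v\rangle$ is neutral. Hence
\begin{equation}\label{eq:mult}
\operatorname{Hom}_G\bigl(M,\RND(\rho(\g))\bigr)\cong N(V^*,V,M).
\end{equation}
This holds for reducible $V$, too. So Theorem \ref{thm:neutral} determines the rank-neutral directions of every direct sum of short modules.

We fix some notation. For $\liea{sl}_n$, let $(e_a)$ be a basis of $W$ and let $(f_a)$ be the dual basis of $W^*$. For $\liea{so}_n$ and $\liea{sp}_n$, take a basis of $W$ consisting of mutually orthogonal hyperbolic pairs $e_a,f_a$, together with a unit vector $e_0$ orthogonal to them if $n$ is odd. Here
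\[ \langle e_a,f_a\rangle=1,\quad\langle f_a,e_a\rangle=-\epsilon,\qquad \epsilon:=1\text{ for }\liea{sp}_n,\quad\epsilon:=-1\text{ for }\liea{so}_n. \]
Let $T$ be the diagonal torus. For $\liea{sl}_n$ we take it in $\mathrm{GL}_n$, whose centre acts trivially on $[\alpha;\beta]$.

\begin{ex}
The form $\langle w,\rho(X)v\rangle$ on $V^*\times V\times\g$ is neutral, as the Cartan subalgebra kills $V_0$. This is case (a).
\end{ex}

\begin{ex}
In case (b) we have $V_i=S^{k_i}W$, and in case (c) we have $V_i=\Lambda^{k_i}W$. Contracting $(k_i+k_j-k_l)/2$ factors of $V_i$ with factors of $V_j$, for all $\{i,j,l\}=\{1,2,3\}$, gives a non-zero form. It is invariant under the isometry $e_a\mapsto f_a$, $f_a\mapsto-\epsilon e_a$, $e_0\mapsto e_0$. This isometry acts on the zero weight space of $V_i$ by $(-1)^{\lfloor k_i/2\rfloor}$, so the form is neutral.

These forms are components of the commutators in the Weyl and Clifford algebras. For $\liea{sl}_2$ the argument is the classical parity rule for $3j$-symbols. Le Floch and Smilga \cite{LS} classified all irreducible modules on whose zero weight space the longest Weyl group element acts by a scalar.
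\end{ex}

\begin{ex}\label{ex:flip}
In case (d), $V_i$ is the traceless part of $S^{k_i}W\otimes S^{k_i}W^*$ or of $\Lambda^{k_i}W\otimes\Lambda^{k_i}W^*$. Let $|c|\leq\kappa$ and $c\equiv\kappa\pmod 2$. Define $\tau_c$ by contracting $d_{ij}$ vectors of $V_i$ with covectors of $V_j$, for all $i\neq j$, where
\begin{equation}\label{eq:circ}
d_{ij}+d_{ji}=k_i+k_j-k_l,\qquad d_{12}-d_{21}=d_{23}-d_{32}=d_{31}-d_{13}=c.
\end{equation}
These forms are linearly independent, because the polynomials attached to them in Lemma \ref{lm:gram} below are non-zero and have different degrees. The flip $e_a\leftrightarrow f_a$ preserves $V_i$ and fixes all monomials of weight zero. With a suitable choice of signs it exchanges $\tau_c$ and $\tau_{-c}$. So the $\lceil\kappa/2\rceil$ forms $\tau_c-\tau_{-c}$ with $c>0$ are neutral.
\end{ex}

\begin{ex}
The module $[a;1^a]$ consists of the divergence-free $a$-vector fields on $W^*$ with coefficients of degree $a$. The Schouten bracket is an equivariant map $[a;1^a]\otimes[b;1^b]\to[a+b-1;1^{a+b-1}]$. It is non-zero on $x_1^a\partial_2\wedge\partial_I$ and $x_2^b\partial_J$ if $I$, $J$ and $\{1,2\}$ are disjoint. Fields of weight zero are combinations of wedge products of the commuting fields $x_i\partial_i$, so their brackets vanish. This is case (e).
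\end{ex}

\section{Invariant forms and Gram matrices}\label{sec:gram}

Let $V_1$ and $V_2$ be short, and suppose that $V_1\times V_2\times V_3$ carries a non-zero invariant form. By the stable tensor product rules \cite{HTW}, $V_3$ has length at most $2\ell$. Write $V_i=[\lambda_i]$ and $k_i=|\lambda_i|$, or $V_i=[\alpha_i;\beta_i]$ and $k_i=|\alpha_i|=|\beta_i|$.

For $\liea{so}_n$ and $\liea{sp}_n$, let $E_i=K^p$, where $p$ is the number of parts of $\lambda_i$. An $i$-\emph{frame} is a linear map $x:E_i\to W$, that is, a tuple $(x^1,\ldots,x^p)$ of vectors. It is \emph{isotropic} if the form vanishes on its image. Put
\[ v(x):=\bigotimes_a\,(x^1\wedge\cdots\wedge x^a)^{\otimes(\lambda_{i,a}-\lambda_{i,a+1})}\in W^{\otimes k_i}. \]
For isotropic $x$, this tensor is zero or lies in the orbit of a highest weight vector, and these tensors span a copy of $V_i$. Two frames $x_i,x_j$ have a Gram matrix $A_{ij}\in E_i^*\otimes E_j^*$, and we use those with $ij=12,23,31$.

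For $\liea{sl}_n$, an $i$-frame is a pair of maps $E_i\to W$, $F_i\to W^*$, where $\dim E_i$ and $\dim F_i$ are the numbers of parts of $\alpha_i$ and $\beta_i$. It is isotropic if its covectors kill its vectors, and $v(x)$ is the product of the two tensors defined as above. Now there are six Gram matrices $A_{ij}\in E_i^*\otimes F_j^*$, $i\neq j$. In all cases $A(x_1,x_2,x_3)$ denotes the collection of these matrices.

Choose seven subspaces of $W$ spanned by disjoint parts of the basis.
\begin{itemize}
\item For $\liea{so}_n$ and $\liea{sp}_n$, each of $U_{12},U_{23},U_{31}$ is spanned by $\ell$ hyperbolic pairs, and each of $U_0,U_1,U_2,U_3$ by one pair. If $n$ is odd, we may add $e_0$ to one $U_{ij}$, or else take $U_0=Ke_0$.
\item For $\liea{sl}_n$, each of $U_{12},U_{23},U_{31},U_0$ has dimension $\ell$, and $U_i$ has dimension $\min(\dim E_i,\dim F_i)$ for $i=1,2,3$. The covectors of a frame in one of these spaces lie in the span of the corresponding $f_a$.
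\end{itemize}
There is room for this because $n\geq6\ell+8$. We set $U_{ji}:=U_{ij}$ and record two properties.

(P1) The Gram matrices between an isotropic $i$-frame and an isotropic $j$-frame in $U_{ij}$ take all values. Indeed, one of the frames has at most $\ell$ members. Take these to be basis vectors $e_a$ (and, for $\liea{sl}_n$, covectors $f_a$) with distinct indices, and take the other frame in the span of their duals. Consequently $A(x_1,x_2,x_3)$ takes all values on isotropic frames.

(P2) For any $i$-frame $z$ in $U_0$ there is an $i$-frame $\tilde z$ in $U_i$ such that $z+\tilde z$ is isotropic. For $\liea{sl}_n$ this holds because the Gram matrix of $z$ with itself has rank at most $\dim U_i$. In the other cases let $e',f'$ be the pair spanning $U_i$, and let $u,w\in E_i^*$. For $z=ue+wf$ take $\tilde z=ue'-wf'$, and for $z=ue_0$ take $\tilde z=u(e'-f'/2)$.

\begin{lm}\label{lm:gram}
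For each invariant form $\tau$ there is a unique polynomial $\Phi$ with
\[ \tau(v(x_1),v(x_2),v(x_3))=\Phi(A(x_1,x_2,x_3)) \]
for all isotropic frames. The map $\tau\mapsto\Phi$ is linear and injective. Moreover, $\Phi$ is a highest weight vector of weight $\lambda_i$ for $\mathrm{GL}(E_i)$, or of weight $(\alpha_i,\beta_i)$ for $\mathrm{GL}(E_i)\times\mathrm{GL}(F_i)$.
\end{lm}

\begin{proof}
Extend $\tau$ invariantly to the ambient tensor spaces. The left-hand side is then a $G$-invariant polynomial on all triples of frames, and it is a highest weight vector of the stated weight. It involves fewer than $n$ vectors and covectors. By the fundamental theorems of invariant theory \cite{GW}, it is a polynomial in their pairings, and these are algebraically independent. Set the pairings within each frame to zero. This is equivariant for the general linear groups and gives $\Phi$. Uniqueness follows from (P1). Injectivity holds because the $v(x)$ span $V_i$.
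\end{proof}

Let $\CT$ denote the constant term in $(t_1,t_2,t_3)\in T^3$. For arbitrary frames $z_1,z_2,z_3$ in $U_0$, define a polynomial in $A$ by
\[ \Phi^z(A):=\CT\,\Phi\bigl(A+A(t_1z_1,t_2z_2,t_3z_3)\bigr). \]
Let $d_{ij}$ denote the degree in $A_{ij}$. For $\liea{sl}_n$, call a multidegree \emph{admissible} if $d_{ij}=d_{ji}$ for all $i,j$. For $\liea{so}_n$ and $\liea{sp}_n$, where we put $d_{ji}:=d_{ij}$, call it admissible if $d_{ij}$ is even whenever $e_0\notin U_{ij}$. The next lemma is the main tool of this paper.

\begin{lm}\label{lm:test}
If $\tau$ is neutral, then every homogeneous component of $\Phi^z$ of admissible multidegree vanishes.
\end{lm}

\begin{proof}
For a polynomial $\psi$ in the Gram matrices between $i$ and $j$, put
\[ (\Pi_{ij}\psi)(x,x'):=\CT\,\psi\bigl(\text{Gram matrices of }t_ix\text{ and }t_jx'\bigr), \]
where $x,x'$ are isotropic frames in $U_{ij}$. The map $\Pi_{ij}$ preserves degrees.

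We claim that it is injective in admissible degrees. Let $H$ be the group $\mathrm{SO}$, $\mathrm{Sp}$ or $\mathrm{GL}$ of $U_{ij}$. By (P1), a non-zero homogeneous $\psi$ gives a non-zero $H$-invariant in $P\otimes Q$, where $P$ and $Q$ are homogeneous parts of the coordinate rings of the two varieties of isotropic frames. Admissibility says that the weights of $P$ and $Q$ lie in the root lattice of $H$; here we use $\ell\geq2$. So all their irreducible summands have a zero weight. Our invariant is a non-zero $H$-map $P^*\to Q$, and hence is non-zero on the zero weight space. Its component in $P_0\otimes Q_0$ is $\Pi_{ij}\psi$. This proves the claim.

Now take the frames
\[ x_i=x_i^{(j)}+x_i^{(l)}+z_i+\tilde z_i,\qquad\{i,j,l\}=\{1,2,3\}, \]
where $x_i^{(j)}$ is any isotropic frame in $U_{ij}$. They are isotropic by (P2). Since $\tau$ is neutral, $\CT\,\Phi(A(t_1x_1,t_2x_2,t_3x_3))=0$. Only $U_{ij}$ and $U_0$ contribute to the Gram matrices between $i$ and $j$, and $T$ acts on the seven subspaces through independent factors. So this equation reads $(\Pi_{12}\otimes\Pi_{23}\otimes\Pi_{31})\Phi^z=0$, and the lemma follows from the claim.
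\end{proof}

We will polarise the homogeneous components of $\Phi$ into tensors in $\bigotimes_iE_i^{\otimes k_i}$ or $\bigotimes_i(E_i^{\otimes k_i}\otimes F_i^{\otimes k_i})$. By Lemma \ref{lm:gram} and Schur--Weyl duality, these tensors lie in the product of the three or six Specht modules labelled by our partitions. A Specht module is one-dimensional exactly when its partition is a row or a column.

\begin{lm}\label{lm:sym}
Let $\phi\neq0$ lie in an outer tensor product of Specht modules $\Sigma_1,\ldots,\Sigma_m$. Suppose that the stabiliser $\Gamma$ of the line $K\phi$ projects onto each of the $m$ symmetric groups. Then $\Sigma_i$ is one-dimensional in each of these cases:
\begin{enumerate}
\item[(i)] a $3$-cycle of the $i$-th group, acting alone, fixes $\phi$;
\item[(ii)] some element of $\Gamma$ is a transposition in the $i$-th group, and is the identity in all other groups whose Specht module is not one-dimensional.
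\end{enumerate}
\end{lm}

\begin{proof}
In (i), conjugation by $\Gamma$ shows that the $i$-th alternating group fixes $\phi$. Its invariants form a submodule, so it acts trivially on $\Sigma_i$. In (ii), the transposition alone preserves $K\phi$. By conjugation, so does the whole $i$-th symmetric group.
\end{proof}

\section{The classification of neutral forms}\label{sec:class}

Let $\tau\neq0$ be neutral. In view of the examples of Section \ref{sec:intro}, we have to show that the modules are listed in Theorem \ref{thm:neutral}, and to bound $\dim N(V_1,V_2,V_3)$ from above.

\begin{proof}[Proof of Theorem \ref{thm:neutral} for $\liea{so}_n$ and $\liea{sp}_n$]
The polynomial $\Phi$ is homogeneous, of degree $d_{ij}=(k_i+k_j-k_l)/2$ in $A_{ij}$. Let $\phi$ be its polarisation. We call the $k_i$ tensor positions of $E_i^{\otimes k_i}$ the $i$-th \emph{slot}. Of these, $d_{ij}$ are paired with positions in slot $j$, and $\phi$ is fixed by the symmetric group $G_{ij}$ that permutes these $d_{ij}$ pairs.

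If $n$ is even, then all $k_i$ are even, so the $d_{ij}$ have equal parity. Lemma \ref{lm:test} with $z=0$ shows that the degree of $\Phi$ is not admissible for any placement of $e_0$. So either all $d_{ij}$ are odd, or $n$ is odd and exactly two are odd. In both cases $\sum_i\lfloor k_i/2\rfloor$ is odd. It is therefore enough to prove one of two things: that all $\lambda_i$ are rows (for $\liea{sp}_n$) or all are columns (for $\liea{so}_n$); or that we are in case (a) and $\phi$ is determined up to a scalar.

\emph{Suppose that all $d_{ij}$ are positive.} Mark one pair of each of the three kinds, so that each slot has two marked positions. The multidegree $(d_{ij}-1)$ is admissible for a suitable placement of $e_0$. Take $z_i=u_ie+w_if$ with $u_i,w_i\in E_i^*$, and write $t_i$ also for the scalar by which $t_i$ acts on $e$. The Gram matrices of the $t_iz_i$ are
\[ (t_i/t_j)\,u_i\otimes w_j-\epsilon\,(t_j/t_i)\,w_i\otimes u_j,\qquad ij=12,23,31. \]
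The component of $\Phi^z$ of degree $(d_{ij}-1)$ is, up to a non-zero factor, the contraction of the marked pairs of $\phi$ with the constant term of the product of these three matrices. This constant term is
\[ (u_1\otimes w_2)(u_2\otimes w_3)(u_3\otimes w_1)-\epsilon\,(w_1\otimes u_2)(w_2\otimes u_3)(w_3\otimes u_1). \]
As the $u_i$ and $w_i$ are arbitrary, Lemma \ref{lm:test} gives
\begin{equation}\label{eq:g}
g\phi=\epsilon\phi,
\end{equation}
where $g$ exchanges the two marked positions in each of the three slots. The group generated by $g$ and the $G_{ij}$ projects onto each $S_{k_i}$, so Lemma \ref{lm:sym} applies. From here on the three slots play symmetric roles. Where $d_{ij}\geq2$, let $\gamma_{ij}\in G_{ij}$ exchange the marked pair with another pair.

Assume first that $d_{31},d_{23}\geq2$. Both $g\gamma_{31}g^{-1}$ and $\gamma_{23}$ fix $\phi$. The first is trivial in slot $2$, and the second is trivial in slot $1$. In slot $3$ they are transpositions with exactly one position in common. Their commutator is thus a $3$-cycle in slot $3$ alone. By Lemma \ref{lm:sym}(i), $\lambda_3$ is a row or a column. By (ii), applied to $\gamma_{31}$ and $\gamma_{23}$, so are $\lambda_1$ and $\lambda_2$. Let $s_i$ be the sign by which transpositions act in slot $i$. Then $\gamma_{31}$ and $\gamma_{23}$ give $s_1=s_3=s_2$, and \eqref{eq:g} gives $s_1s_2s_3=\epsilon$. So all $s_i$ equal $\epsilon$, as required.

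Otherwise we may assume that $d_{31}=d_{23}=1$, so that $k_3=2$. If $d_{12}\geq2$, then $(g\gamma_{12})^3$ is the transposition of slot $3$, which therefore acts by $\epsilon$. If $d_{12}=1$, then all $k_i=2$ and $s_1s_2s_3=\epsilon$, so after renumbering $s_3=\epsilon$ as well. Thus $V_3\cong\g$. By \eqref{eq:g}, the action of $g$ on slots $1$ and $2$ alone fixes $\phi$. Together with $G_{12}$ it generates a diagonal copy of $S_{k_1}$ in $S_{k_1}\times S_{k_2}$. By Schur's lemma, $\lambda_1=\lambda_2$ and $\phi$ is determined up to a scalar.

\emph{Suppose that some $d_{ij}$ is zero}, say $d_{12}$. Then $n$, $d_{23}$ and $d_{31}$ are odd. Mark one pair of each of the two remaining kinds, and take $U_0=Ke_0$ and $z_i=u_ie_0$. The component of $\Phi^z$ of degree $(0,d_{23}-1,d_{31}-1)$ is admissible. Up to a non-zero factor, it is the contraction of the marked pairs with $(u_2\otimes u_3)(u_3\otimes u_1)$. Its vanishing means that the exchange of the two marked positions in slot $3$ sends $\phi$ to $-\phi$. This exchange and the $G_{ij}$ generate a group that projects onto each $S_{k_i}$. By Lemma \ref{lm:sym}(ii), $\lambda_3$ is a column. Invariance under $G_{31}$ and $G_{23}$ then shows that $\lambda_1$ and $\lambda_2$ are columns.
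\end{proof}

For $\liea{sl}_n$ the polynomial $\Phi$ need not be homogeneous. We have $\Phi=\sum_c\Phi_c$, where $\Phi_c$ has the multidegree \eqref{eq:circ}. Lemma \ref{lm:test} with $z=0$ gives $\Phi_0=0$. Let $c>0$ be minimal such that $\Phi_c$ or $\Phi_{-c}$ is non-zero, and put
\[ a_{ij}:=(k_i+k_j-k_l-c)/2,\qquad D_{ij}:=a_{ij}+c. \]
Arrange the six spaces at the vertices of a hexagon, in the cyclic order
\[ E_1,\ F_2,\ E_3,\ F_1,\ E_2,\ F_3, \]
so that $A_{ij}$ belongs to the edge $E_iF_j$. Call the edges with $ij=12,23,31$ \emph{forward} and the others \emph{backward}. Each vertex lies on one edge of each kind.

At each vertex we \emph{mark} $c$ tensor positions, and pair the others in such a way that there are $a_{ij}$ pairs along the edge $E_iF_j$. Let $\phi_+$ be the polarisation of $\Phi_c$, with the marked positions paired along the forward edges. Let $\phi_-$ be the polarisation of $\Phi_{-c}$, with the marked positions paired along the backward edges. For each edge $E_iF_j$, let $G_{ij}\cong S_{D_{ij}}$ permute its $a_{ij}$ pairs together with the $c$ pairs of marked positions at its ends. The forward groups fix $\phi_+$, and the backward groups fix $\phi_-$.

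\begin{lm}\label{lm:hexagon}
We have $\phi_+=-\phi_-$. In particular, $\phi_+$ is non-zero and is fixed by all six groups $G_{ij}$.
\end{lm}

\begin{proof}
Let the frame $z_i$ have components $u_{ia}\in E_i^*$ and $w_{ia}\in F_i^*$, where $a=1,\ldots,\ell$. The Gram matrices of the $t_iz_i$ are $\sum_a(t_{ia}/t_{ja})\,u_{ia}\otimes w_{ja}$.

Consider the component of $\Phi^z$ of the admissible degree $(a_{ij})$. A term $\Phi_{c'}$ with $|c'|>c$ has degree less than $a_{ij}$ in some $A_{ij}$, so only $\Phi_c$ and $\Phi_{-c}$ contribute. They do so through their Taylor terms of order $c$ in each of the three forward, respectively backward, matrices. In the constant term, each index $a$ occurs equally often in the three matrices, say $m_a$ times. The terms for different compositions $m=(m_1,\ldots,m_\ell)$ of $c$ have different degrees in the $u_{1a}$. For fixed $m$, the two contributions carry the same factor
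\[ \frac{D_{12}!\,D_{23}!\,D_{31}!}{a_{12}!\,a_{23}!\,a_{31}!\,\prod_a(m_a!)^3}. \]
So Lemma \ref{lm:test} says that $\phi_++\phi_-$ vanishes when the marked positions of each $E_i$ are contracted with $\bigotimes_au_{ia}^{\otimes m_a}$ and those of each $F_i$ with $\bigotimes_aw_{ia}^{\otimes m_a}$. Equivalently,
\begin{equation}\label{eq:Pm}
P_m(\phi_++\phi_-)=0,
\end{equation}
where $P_m$ averages over the Young subgroup $S_m\subseteq S_c$ at each of the six vertices independently. If $c\leq\ell$, then $m=(1,\ldots,1,0,\ldots,0)$ finishes the proof.

Let $c>\ell$. Decompose $\phi_\pm$ into isotypic components for the group $S_c^6$ acting on the marked positions. A non-zero component of $\phi_+$ has the same partition $\nu$ at the two ends of each forward edge. It is the product of the three canonical invariants $\iota_\nu\in\Sigma_\nu\otimes\Sigma_\nu$ along these edges with a vector in the multiplicity space. Each such $\nu$ has at most $\ell$ rows, since each edge has an end with index $1$ or $2$. Averaging turns $\iota_\nu$ into a non-degenerate tensor in $\Sigma_\nu^{S_m}\otimes\Sigma_\nu^{S_m}$, and $\dim\Sigma_\nu^{S_m}$ is the Kostka number $K_{\nu m}$.

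Take the $m$ whose $\ell$ parts differ by at most one. It is dominated by every $\nu$ with at most $\ell$ rows, so $P_m$ does not kill our component. By \eqref{eq:Pm}, $\phi_-$ has a non-zero component of the same type. Hence all six partitions are equal, say to $\nu$, and the number $h$ of its rows satisfies $h\leq\min(\dim E_1,\dim F_1)\leq\ell/2$.

Now take any $m$ with $K_{\nu m}>0$. Flatten the two averaged components, with the factors $\Sigma_\nu^{S_m}$ at $E_1$ and $F_2$ on one side and all other factors on the other side. The ranks are $1$ for $\phi_+$ and $K_{\nu m}^2$ for $\phi_-$. So \eqref{eq:Pm} gives $K_{\nu m}\leq1$ for all $m$.

The partition $\nu$ is not a column, as $c>\ell$. If it is not a row, then $h\geq2$ and $h+2\leq\ell$, and there are two semistandard tableaux of shape $\nu$ with the same content. To see this, first fill row $i$ with the entry $i$. If $\nu$ has two corners, overwrite them with $h+1$ and $h+2$ in either order. If $\nu$ is a rectangle, overwrite its last $2\times2$ block with $h-1,h,h+1,h+2$ in either standard way. This contradicts $K_{\nu m}\leq1$, so $\nu$ is a row.

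Thus $S_c^6$ fixes $\phi_+$, and by symmetry it fixes $\phi_-$. Then \eqref{eq:Pm} is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neutral} for $\liea{sl}_n$]
Since $c\geq1$, the two edge groups at a vertex generate the full symmetric group there. So Lemma \ref{lm:sym} applies to $\phi_+$. From here on the indices $1,2,3$ play symmetric roles.

Assume first that $D_{13},D_{23}\geq2$, and consider the vertex $E_3$ or $F_3$. If $k_3=2$, its Specht module is one-dimensional. If $k_3\geq3$, the two edge groups at this vertex contain transpositions whose supports there share exactly one position. The other ends of the two edges are different. So the commutator is a $3$-cycle at this vertex alone, and the Specht module is one-dimensional by Lemma \ref{lm:sym}(i). By (ii), the other four Specht modules are one-dimensional as well.

Transpositions act by the same sign at both ends of any edge with $D_{ij}\geq2$. So the sign is constant on $\{E_1,F_3,E_2\}$ and on $\{F_1,E_3,F_2\}$. If the two signs agree, we are in case (d). If they differ, then $D_{12}=1$. This means $c=1$ and $k_3=k_1+k_2-1$, and we are in case (e).

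Otherwise we may assume that $D_{13}=D_{23}=1$. Then $c=k_3=1$, so $V_3\cong\g$, and $D_{12}=k_1=k_2$. Invariance under $G_{12}$ and $G_{21}$ gives $\alpha_1=\beta_2$ and $\alpha_2=\beta_1$, and it determines $\phi_+$ up to a scalar. This is case (a).

Finally, filter $N(V_1,V_2,V_3)$ by the subspaces on which $\Phi_{c'}=0$ for $|c'|<c$. By Lemma \ref{lm:hexagon}, the map $\tau\mapsto\phi_+$ is injective on each graded piece, and in all three cases its image has dimension at most one. The integer $c$ satisfies $0<c\leq\kappa$ and $c\equiv\kappa\pmod2$. So there are $\lceil\kappa/2\rceil$ pieces in case (d). In cases (a) and (e) the corresponding bound is $c\leq1$, so there is one piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RND}]
Every irreducible submodule $M$ of $\End(V)$ has a zero weight. Apply \eqref{eq:mult} and Theorem \ref{thm:neutral} to $V^*,V,M$. Case (a) forces $M\cong\g$, with multiplicity one. Case (e) does not occur, since no two of its modules are dual. Cases (b), (c) and (d) give the table.
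\end{proof}

\section{Deciding rank-criticality}\label{sec:critical}

It remains to decide the cases in the table of Theorem \ref{thm:RND}. For the rows $[2k]$ and $[k;k]$ we use the familiar fact that an operator anticommuting with an involution $\sigma$ has corank at least $\operatorname{tr}\sigma$. Indeed, it maps the $(+1)$-eigenspace of $\sigma$ into the $(-1)$-eigenspace.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
The operator $\rho(X_\theta)^3$ is non-zero because $2k\geq3$. It has weight $3\theta$, so it does not lie in $\rho(\g)$. We show that $\rho(X)+t\rho(Z)^3$ has corank at least $\dim V_0$ for all $X\in\g$, all $t\in K$, and all $Z$ conjugate to $X_\theta$. This condition is closed and $G$-invariant. So we may assume that $X$ is diagonal and that $Z$ is generic.

For $\liea{sp}_n$, we have $V=S^{2k}W$ and $Z=\langle y,\cdot\rangle y$, where $y=\sum_a(p_ae_a+q_af_a)$. For $\liea{sl}_n$, the module $V$ is the traceless part of $S^kW\otimes S^kW^*$, and $Z=y\otimes\eta$, where $y=\sum_ap_ae_a$, $\eta=\sum_aq_af_a$ and $\eta(y)=0$. By genericity all $p_a$ and $q_a$ are non-zero. Define an involution $\sigma$ of $W$, respectively of $W\oplus W^*$, by
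\[ \sigma e_a=(q_a/p_a)f_a,\qquad\sigma f_a=(p_a/q_a)e_a. \]
It anticommutes with $X$. It also anticommutes with $Z$. For $\liea{sp}_n$, this is because $\sigma$ fixes $y$ and negates the symplectic form. For $\liea{sl}_n$, the element $Z$ acts on $W\oplus W^*$ by $w\mapsto\eta(w)y$ and $\xi\mapsto-\xi(y)\eta$, while $\sigma$ exchanges $y$ and $\eta$ and preserves the symmetric pairing.

The induced involution of the $2k$-th symmetric power preserves $V$, and anticommutes with $\rho(X)+t\rho(Z)^3$. It exchanges $V_\nu$ with $V_{-\nu}$. It is the identity on $V_0$, which consists of polynomials in the products $e_af_a$. Its trace on $V$ is therefore $\dim V_0$.
\end{proof}

For the two remaining rows we need an obstruction of second order. It is the second of the conditions of Li and Qiao \cite{LQ}, combined with Borel's fixed point theorem. For $Y\in\End(V)$, let $Y_{\mu\nu}:V_\nu\to V_\mu$ denote its blocks.

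\begin{lm}\label{lm:second}
Suppose that distinct non-zero weights of $V$ are proportional only when they are opposite. If $\rho(\g)$ is not rank-critical, then there is a highest weight vector in $\RND(\rho(\g))\setminus\rho(\g)$ all of whose $G$-conjugates $Y$ satisfy
\begin{equation}\label{eq:second}
Y_{0\nu}Y_{\nu0}=Y_{0,-\nu}Y_{-\nu,0}\qquad\text{for all }\nu\neq0.
\end{equation}
\end{lm}

\begin{proof}
The $Y$ for which $\rho(\g)+KY$ has the same rank as $\rho(\g)$ form a closed $G$-stable cone, invariant under translation by $\rho(\g)$. Its intersection with a $G$-stable complement of $\rho(\g)$ is non-zero. By Borel's theorem, this intersection contains a highest weight vector.

Let $Y$ be any element of the cone. Let $H$ be a generic element of the Cartan subalgebra, and let $*$ stand for the sum of the non-zero weight spaces. The $(*,*)$-block of $\rho(H)+tY$ is invertible for generic $t$, and its size is $\rk\rho(\g)$. So the Schur complement
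\[ tY_{00}-t^2Y_{0*}(\rho(H)+tY_{**})^{-1}Y_{*0} \]
vanishes. The coefficient of $t$ gives $Y_{00}=0$, so the cone lies in $\RND(\rho(\g))$. The coefficient of $t^2$ gives $\sum_{\nu\neq0}Y_{0\nu}Y_{\nu0}/\nu(H)=0$. The residue along $\nu(H)=0$ is \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Theorem \ref{thm:RND}, we only have to treat $[1^k]$ for $\liea{so}_n$ and $[1^k;1^k]$ for $\liea{sl}_n$. All weights of these modules have coordinates in $\{0,1,-1\}$, so Lemma \ref{lm:second} applies. We show that each highest weight vector in $\RND(\rho(\g))\setminus\rho(\g)$ has a conjugate that violates \eqref{eq:second}. We use that the maximal minors of a generic matrix are irreducible and pairwise non-proportional. We write $\one_B$ for the indicator vector of an index set $B$, and $e_B$, $f_B$, $h_B$ for products over $B$.

\smallskip
\emph{The orthogonal case.} Here $V=\Lambda^kW$. The conjugates in question come from the products $y_1\wedge\cdots\wedge y_{2d}\neq0$ of isotropic frames, where $d$ is odd and $3\leq d\leq k$. Let $p(\cdot)$ denote the Pl\"ucker coordinates of this product. Up to a common scalar, the operator $Y$ acts on a monomial by deleting $d$ factors and inserting $d$ basis vectors, in all possible ways. The coefficient is $\pm p(\cdot)$, taken at the inserted vectors and the duals of the deleted ones.

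Put $h_a:=e_a\wedge f_a$. Choose disjoint index sets $I,J,B,S$ with
\[ |I|=|J|=(d-1)/2,\qquad|B|=d,\qquad|S|=\lfloor(k-d)/2\rfloor. \]
If $k$ is even, choose one more index $a$ and put $(e,f,o):=(e_a,f_a,h_a)$. If $k$ is odd, then so is $n$, and we put $e=f=o:=e_0$. Let $\nu$ be the weight of $e\wedge e_B$, and put
\[ v:=o\wedge h_S\wedge h_I,\qquad w:=o\wedge h_S\wedge h_J. \]
These are monomials in $V_0$.

A monomial of weight $\nu$ has the form $e_a\wedge e_B\wedge h_{S'}$ (for even $k$) or $e_B\wedge h_{S'}$ (for odd $k$), with $|S'|=|S|$. To contribute to the coefficient of $w$ in $Y_{0\nu}Y_{\nu0}v$, it must share $k-d$ factors with $v$ and $k-d$ factors with $w$. This forces $S'\subseteq S\cup I$ and $S'\subseteq S\cup J$, so $S'=S$. The same holds for $-\nu$. Thus \eqref{eq:second} gives
\[ p(e,e_B,h_I)\,p(f,f_B,h_J)=\pm\,p(f,f_B,h_I)\,p(e,e_B,h_J). \]
The coordinates of the $y_i$ that occur here can be prescribed freely, because components in $d$ further hyperbolic pairs will make the frame isotropic. In all we use at most $3k\leq3\ell$ pairs. The four minors are distinct, since $I$ and $J$ are non-empty. So the equation fails for a generic choice.

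\smallskip
\emph{The special linear case.} Here $V$ is the traceless part of $\Lambda^kW\otimes\Lambda^kW^*$, and $2k\leq\ell$. We work in the algebra $\Lambda W\otimes\Lambda W^*$, with the symmetric form $(\cdot,\cdot)$ for which the monomials are orthonormal. Put $h_a:=e_a\otimes f_a$. The orthogonal complement of $V$ in $\Lambda^kW\otimes\Lambda^kW^*$ consists of the multiples of $\sum_ah_a$. Let $\pi$ be the orthogonal projection onto $V$.

The conjugates in question come from the non-zero tensors $(y_1\wedge\cdots\wedge y_d)\otimes(\eta_1\wedge\cdots\wedge\eta_d)$ with $\eta_i(y_j)=0$, where $2\leq d<2k$. Let $y(\cdot)$ and $\eta(\cdot)$ denote the maximal minors of the two frames. For $p+q=d$, let $Y^{pq}$ act on a monomial by deleting $e_R$ and $f_{R'}$ and inserting $e_S$ and $f_{S'}$, in all ways with $|R|=|S|=p$ and $|R'|=|S'|=q$, with coefficient
\[ \pm\,y(S\cup R')\,\eta(R\cup S'). \]
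The coefficient is zero unless both unions are disjoint. These operators correspond to the contractions $\tau_{\pm(p-q)}$ of Example \ref{ex:flip}, and transposition exchanges the roles of $y$ and $\eta$. By that example and Theorem \ref{thm:neutral}(d), our operator is $Y=\pi\tilde Y|_V$, where
\[ \tilde Y=\sum_{p,q\leq k}b_{pq}Y^{pq},\qquad b_{pp}=0,\qquad b_{pq}\neq0\iff b_{qp}\neq0. \]
Fix $p>q$ with $b_{pq}\neq0$ and $p$ minimal. Choose disjoint index sets $B,C,I_0,I_1,J_1$ of the following sizes:
\[ \begin{array}{c|cccc}
&|B|&|C|&|I_0|&|I_1|=|J_1|\\ \hline
q\geq1&p&q&p-q&q\\
q=0&p-1&0&p-1&1
\end{array} \]
Put $I:=I_0\cup I_1$, $J:=I_0\cup J_1$ and $\nu:=\one_B-\one_{C\cup I_0}$. Let the two frames be generic on these $2d$ indices. Use $d$ further indices to arrange that $\eta_i(y_j)=0$, and let the frames vanish outside the resulting set $\Omega$ of $3d$ indices.

Let $s$ be a product of $k-p$ differences $h_a-h_b$, with all indices distinct and outside $\Omega$. Using $p$ more indices $i'$ outside $\Omega$, put
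\[ v:=s\prod_{i\in I}(h_i-h_{i'}),\qquad w:=s\prod_{i\in J}(h_i-h_{i'}). \]
These are traceless, so they lie in $V_0$. We have used fewer than $8k\leq4\ell$ indices.

Every term of $\tilde Y$ deletes at least $p$ vectors or at least $p$ covectors with indices in $\Omega$. So only the term $sh_I$ of $v$ survives, and only $Y^{pq}$ and $Y^{qp}$ act on it. To reach the weight $\nu$ one must insert $e_B$, which excludes $Y^{qp}$ because $|B|>q$. The deleted and inserted sets are then forced. Put $u:=(e_B\otimes f_{C\cup I_0})s$. If $q\geq1$, let $u_I=u_J:=u$. If $q=0$, let $u_I:=uh_{I_1}$ and $u_J:=uh_{J_1}$. We find
\begin{align*}
(\tilde Yv)_\nu&=\pm b_{pq}\,y(B\cup I_1)\,\eta(I\cup C)\,u_I,\\
(\tilde Y^{t}w)_\nu&=\pm b_{pq}\,\eta(B\cup J_1)\,y(J\cup C)\,u_J.
\end{align*}

We check that $(u_J,\pi u_I)\neq0$. For $q\geq1$ this holds because $u$ is traceless. For $q=0$, let $L$ be the set of indices not occurring in $u$. Then $u(h_a-h_b)$ is traceless for $a,b\in L$, and $u\sum_{a\in L}h_a=u\sum_ah_a$ is orthogonal to $V$. Hence $\pi u_I=u_I-|L|^{-1}u\sum_{a\in L}h_a$, and $(u_J,\pi u_I)=-(u,u)/|L|\neq0$.

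It follows that $(w,Y_{0\nu}Y_{\nu0}v)$ is a non-zero constant times
\[ y(B\cup I_1)\,y(J\cup C)\,\eta(I\cup C)\,\eta(B\cup J_1). \]
In the same way, $(w,Y_{0,-\nu}Y_{-\nu,0}v)$ is a non-zero constant times this expression with $y$ and $\eta$ exchanged. The minor $y(B\cup I_1)$ divides the first expression but not the second. So \eqref{eq:second} fails.
\end{proof}

\section{Conclusion and further questions}

Every pair of Young diagrams of equal size for $\liea{sl}_n$, and every Young diagram for $\liea{so}_n$ and $\liea{sp}_n$, gives a rank-critical space for all large $n$ for which the module has a zero weight, apart from the two families of Theorem \ref{thm:cube}. In the stable range this settles Draisma's first problem for the classical Lie algebras, and it shows that the gap in his second problem can be very large.

Our method does not reach the exceptional Lie algebras or modules of large length. In particular it does not cover Draisma's modules $S^{em}K^m$, whose highest weights have no zero coordinate in our normalisation. Some bound on the length is needed in Theorem \ref{thm:critical}. For odd $r\geq3$, the action of $\liea{so}_{2r+1}$ on $\Lambda^rK^{2r+1}$ extends to $\liea{so}_{2r+2}$, acting on one half of $\Lambda^{r+1}K^{2r+2}$. Both zero weight spaces have dimension $\binom{r}{(r-1)/2}$, so the first image is not rank-critical. We end with three questions.

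\begin{enumerate}
\item Let $\g$ be simple and let $V$ be irreducible with $V_0\neq0$. If $\rho(\g)$ is not rank-critical, must $V$ be self-dual, with the Chevalley involution acting on $V_0$ by a scalar? This is so in all examples that we know.
\item Which triples carry neutral forms outside the stable range? Draisma's computation for the $35$-dimensional module of $\liea{sl}_3$ \cite{Draisma} shows that new cases appear.
\item What are the rank-critical spaces that contain the spaces of Theorem \ref{thm:cube} and have the same rank?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Draisma}
J.~Draisma.
\newblock Small maximal spaces of non-invertible matrices.
\newblock {\em Bull. London Math. Soc.}, 38(5):764--776, 2006. Section numbers refer to arXiv:math/0407240.

\bibitem{EH}
D.~Eisenbud and J.~Harris.
\newblock Vector spaces of matrices of low rank.
\newblock {\em Adv. Math.}, 70(2):135--155, 1988.

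\bibitem{FLR}
P.~Fillmore, C.~Laurie, and H.~Radjavi.
\newblock On matrix spaces with zero determinant.
\newblock {\em Linear Multilinear Algebra}, 18:255--266, 1985.

\bibitem{GW}
R.~Goodman and N.~R. Wallach.
\newblock {\em Symmetry, representations, and invariants}.
\newblock Graduate Texts in Mathematics 255. Springer, 2009.

\bibitem{HTW}
R.~Howe, E.-C. Tan, and J.~F. Willenbring.
\newblock Stable branching rules for classical symmetric pairs.
\newblock {\em Trans. Amer. Math. Soc.}, 357(4):1601--1626, 2005.

\bibitem{LM}
J.~M. Landsberg and L.~Manivel.
\newblock Equivariant spaces of matrices of constant rank.
\newblock arXiv:2212.04228, 2022.

\bibitem{LS}
B.~Le~Floch and I.~Smilga.
\newblock Action of Weyl group on zero-weight space.
\newblock arXiv:1806.00347, 2018.

\bibitem{LQ}
Y.~Li and Y.~Qiao.
\newblock On rank-critical matrix spaces.
\newblock arXiv:1702.08665, 2017.

\end{thebibliography}

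\end{document}
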